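# A Poincaré–Bendixson theorem for travelling waves of the nonlocal KPP-Fisher equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what lies behind the leading edge of a travelling wave of the nonlocal KPP-Fisher equation. For every Pólya frequency kernel with a Gaussian factor, and with no smallness assumption, each semi-wavefront converges either to $1$ or to a sine-like periodic wave train. This follows from a Poincaré–Bendixson theorem for monotone feedback systems whose memory extends to infinity in both directions. Such systems generate no semiflow. The main tool is a new discrete Lyapunov function, the flux of zeros through a point. For the delayed equation with Gaussian averaging we also prove that the semi-wavefront is unique at every speed $c\ge2$. It is monotone or oscillates with strictly decreasing amplitude, and it is asymptotically periodic beyond the first Hopf value.

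## 1. Introduction and main results

The KPP-Fisher equation with delayed and spatially averaged competition,
$$u_t(t,x)=\Delta u(t,x)+u(t,x)\bigl(1-[e^{\gamma\Delta}u(t-\tau,\cdot)](x)\bigr),\qquad x\in\mathbb R^m,\tag{1}$$
contains three much studied models. For $\gamma=0$ it is the diffusive Hutchinson equation, and for $\tau=0$ it is the nonlocal equation with Gaussian competition. For $\gamma=\tau$ it describes competitors that keep diffusing during the delay [4, 8].

Let $G_{\gamma,h}$ be the Gaussian density with mean $h$ and variance $2\gamma$. The profile of a wave $u=\phi(\nu\cdot x+ct)$, $|\nu|=1$, satisfies
$$\phi''-c\phi'+\phi\,(1-K*\phi)=0\tag{2}$$
with $K=G_{\gamma,c\tau}$. We consider (2) for other probability densities $K$ as well. A bounded positive solution with $\phi(-\infty)=0$ and $\liminf_{t\to+\infty}\phi(t)>0$ is a *semi-wavefront*. It is a *wavefront* if $\phi(+\infty)=1$.

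The existence problem is solved. For every $K$, semi-wavefronts exist exactly when $c\ge2$ [9, Theorem 1]; see also [3]. By Fang and Zhao [6], a monotone wavefront of speed $c\geq 2$ exists if and only if
$$z^2-cz=\int_{\mathbb R}K(s)e^{-zs}\,ds\tag{3}$$
has a negative root.

The behaviour of the remaining waves at $+\infty$ has been approached in three ways. Integral and pointwise estimates give $\phi(+\infty)=1$ when $K$ has a positive Fourier transform or small moments [1, 3, 9, 10], but they say nothing about persistent oscillations. Perturbation arguments produce asymptotically periodic waves for large speeds and a Dirac kernel near a Hopf point [9]. The only global approach concerns the discrete delay $K=\delta_{c\tau}$. There Hasík and Trofimchuk [11] and Ducrot and Nadin [5] showed that non-monotone waves oscillate slowly. The theory of Mallet-Paret and Sell [12] then yields asymptotic periodicity, and uniqueness was proved in [17].

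This third approach counts sign changes on one delay interval, and it breaks down as soon as $\gamma>0$. Equation (2) then involves the whole past and the whole future. It has no initial value problem, and there is no interval on which to count. To our knowledge, no description of the non-convergent waves has been available for such kernels.

We work with the class $\mathcal P$ of probability densities satisfying
$$\int_{\mathbb R}K(s)e^{-zs}ds=e^{\gamma z^2-hz}\prod_j\frac{e^{\beta_jz}}{1+\beta_jz},\qquad\gamma>0,\quad h,\beta_j\in\mathbb R,\quad\sum_j\beta_j^2<\infty .\tag{4}$$
The product may be empty, finite or infinite. These are Schoenberg's Pólya frequency densities [15] that have a Gaussian factor. When $\gamma=0$ and the product is finite, (2) reduces to a cyclic system with one shift, which is the setting of [12].

**Theorem 1** (Semi-wavefronts converge to $1$ or to a wave train). *Let $K\in\mathcal P$ and $c>0$. Let $\phi$ be a bounded positive solution of (2) with $\liminf_{t\to+\infty}\phi(t)>0$. Then either $\phi(+\infty)=1$, or (2) has a non-constant periodic solution $\psi$ such that*
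$$\lim_{t\to+\infty}\ \inf_{s\in\mathbb R}\ \max_{|r|\le R}|\phi(t+r)-\psi(s+r)|=0\qquad\text{for every }R>0.$$
*The function $\psi$ has exactly two critical points per period, and $\min\psi<1<\max\psi$.*

Theorem 1 comes from a general result on the feedback system
$$x_i'=F_i(x_i,x_{i+1}),\quad 1\le i\le n,\qquad x_{n+1}=K*g(x_1).\tag{5}$$
Here $n\ge0$, the functions $F_i$ and $g$ are $C^1$, and $\partial_2F_i$ and $g'$ never vanish. Besides (2), this includes the following equations with monotone $g$:

- the nonlocal Mackey–Glass type equation $\phi''-c\phi'-\phi+K*g(\phi)=0$;
- the neural field equation $c\phi'=-\phi+K*g(\phi)$;
- the convolution equation $\phi=K*g(\phi)$.

A solution of (5) is determined by its first component, and we identify the two. Write $x^t=x(t+\cdot)$. Let $\omega(x)$ be the set of locally uniform limits of $x^t$ as $t\to+\infty$.

**Theorem 2** (Poincaré–Bendixson theorem). *Let $K\in\mathcal P$. Let $x$ solve (5) on $\mathbb R$, with all components bounded on $[0,+\infty)$ and with $g(x_1)$ and its derivative bounded on $\mathbb R$. If $\omega(x)$ contains no equilibrium, or if it contains a non-constant periodic solution, then $\omega(x)$ is a single periodic orbit. This orbit has exactly two critical points per period, both non-degenerate.*

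**Remark.** Theorem 2 already fails for the mean of two Gaussians. Let $K=(G_{\gamma,1}+G_{\gamma,-1})/2$. Then $\cos\omega t$ solves $x=-bK*x$ whenever $-be^{-\gamma\omega^2}\cos\omega=1$. For large $b$ this equation has two roots in $(\pi/2,3\pi/2)$, and their ratio is irrational for suitable $b$. The sum of the two cosines has a two-dimensional torus as its limit set.

For equation (1) we can say more. Define $\omega_0>0$ and the first Hopf value $h^\star$ by
$$\omega_0\sqrt{c^2+\omega_0^2}=e^{-\gamma\omega_0^2},\qquad h^\star=\frac{\pi/2+\arctan(\omega_0/c)}{\omega_0}.$$

**Theorem 3** (Uniqueness and shape of semi-wavefronts). *Let $K=G_{\gamma,h}$ with $\gamma>0$ and $h\ge0$, and let $c\ge2$. Then (2) has exactly one semi-wavefront $\phi$, up to translation.*

1. *If (3) has a negative root, then $\phi$ is a monotone wavefront.*
2. *Otherwise $\phi$ has infinitely many critical points, all non-degenerate. Its successive maxima exceed $1$ and strictly decrease. Its successive minima are less than $1$ and strictly increase.*
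3. *If $h>h^\star$, then $\phi$ converges to a non-constant periodic wave train in the sense of Theorem 1.*

In the model $\gamma=\tau$, case 3 occurs at each speed for all large delays. We do not prove the converse of statement 3, which is the nonlocal analogue of Conjecture 1 in [11].

The idea of the proofs is to count the zeros that *pass* a point, rather than those present in an interval. Going once around the feedback loop carries each zero of a difference of two solutions to another zero, or destroys it. The net number carried across $t$ is therefore a non-increasing function of $t$.

We use the zero number theory of Sturm, Matano [14] and Angenent [2]. Deducing planar dynamics from an integer-valued Lyapunov function is the strategy of [7, 12, 13]. A flux of zeros also appears in Slijepčević's work on the time evolution of local parabolic equations on the line; see [16].

Section 2 constructs the Lyapunov function. Theorems 2, 1 and 3 are proved in Sections 3, 4 and 5, respectively. The Appendix treats the characteristic function.

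## 2. A discrete Lyapunov function

Let $S(u;I)$ be the number of sign changes of $u$ in $I=(t_0,t_1)$. Let $N(u;I)$ be the number of zeros in $I$ at which $u$ does not change sign. A zero is *degenerate* if the derivative also vanishes there.

**Lemma 1.** *Let $u'=au+w$, where $a,w$ are continuous and $w$ has isolated zeros. Then $u$ has isolated zeros. Put $\rho=1$ where $uw<0$ and $\rho=0$ where $uw>0$. If $uw\neq0$ at $t_0$ and $t_1$, then*
$$S(u;I)+2N(u;I)\le S(w;I)+\rho(t_0)-\rho(t_1).$$

*Proof.* An integrating factor reduces the statement to the case $w=u'$, and Rolle's theorem gives the first assertion. Suppose $u$ has $k=S+N\ge1$ zeros in $I$. Then $u'$ changes sign between any two consecutive zeros, and at each of the $N$ zeros without a sign change. It also changes sign before the first zero if $\rho(t_0)=0$, and after the last one if $\rho(t_1)=1$. This gives $k+N-\rho(t_0)+\rho(t_1)$ sign changes. The case $k=0$ is immediate. ∎

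Call a continuous function $f$ *admissible* if its zeros are isolated and $|f(t)|\le Ce^{\nu|t|}$. We require $\nu=0$ unless $K$ is Gaussian. Convergence of admissible functions means locally uniform convergence with common $C$ and $\nu$.

If $f\not\equiv0$ obeys such a bound, then $K*f$ is entire. It is not identically zero, by Wiener's theorem for bounded $f$ and by injectivity of the Gauss transform otherwise.

**Lemma 2.** *Let $K\in\mathcal P$. To each admissible $f$ one can assign an integer $\Phi(f,t)$, defined for all but countably many ("regular") $t$. It commutes with translations, is unchanged when $f$ is multiplied by a non-zero constant, and has the following properties.*

*(a) For regular $t_0<t_1$,*
$$S(K*f;I)\le S(f;I)+\Phi(f,t_0)-\Phi(f,t_1),$$
*with strict inequality if $K*f$ has a degenerate zero in $I$.*

*(b) If $f_m\to f$ and $t$ is regular for $f$, then for large $m$ it is regular for $f_m$ and $\Phi(f_m,t)=\Phi(f,t)$.*

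*Proof. Step I: $K=G_{\gamma,h}$.* Let $v(\sigma,r)$ solve $v_\sigma=\gamma v_{rr}-hv_r$ with $v(0,\cdot)=f$, so that $v(1,\cdot)=K*f$.

We use Sturm's theorem in the following form [2, 14]. The degenerate zeros of the functions $v(\sigma,\cdot)$ form a discrete subset of $\{\sigma>0\}$. Consider a rectangle in $\{\sigma\geq 0\}$ with $v\ne0$ on its two sides $r=\mathrm{const}$. There the number of sign changes of $v(\sigma,\cdot)$ does not increase with $\sigma$. It drops strictly when $\sigma$ passes a time with a degenerate zero.

Call $t$ regular if $v(0,t)v(1,t)\neq0$ and $(v,v_r)(\sigma,t)\ne0$ for $0<\sigma\le1$. Choose a branch $\Theta(\sigma,t)$ of $\arg(v_r+iv)$ that is continuous in $\sigma$. Put $k(\sigma,t)=\lfloor\Theta(\sigma,t)/\pi\rfloor$, which is constant for small $\sigma>0$, and define
$$\Phi(f,t)=k(0+,t)-k(1,t).$$
This is the net number of nodal lines of $v$ that cross $r=t$ from left to right.

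Under the assumptions of (b), $v_m\to v$ uniformly for $\sigma\in[0,1]$, $r=t$. The $r$-derivatives converge uniformly for $\sigma\ge\varepsilon$. This proves (b).

For (a), consider
$$J(\sigma)=\#\{r\in(t_0,t_1]:v(\sigma,r)=0\}-k(\sigma,t_1)+k(\sigma,t_0).$$
As $r$ increases, $\arg(v_r+iv)$ crosses multiples of $\pi$ only upwards. Hence $J$ is constant on time intervals free of degenerate zeros in $I$. At a time with degenerate zeros, $J$ drops strictly, by Sturm's theorem in small rectangles around them.

For small $\sigma$ we have $S(v(\sigma,\cdot);I)\le S(f;I)$. For $\sigma$ slightly greater than $1$ we have $S(K*f;I)\le S(v(\sigma,\cdot);I)$. This proves (a). The inequality is strict if $v$ has a degenerate zero anywhere in $(0,1]\times I$.

*Step II: general $K$.* Let $E_\beta$ be the density with Laplace transform $(1+\beta z)^{-1}$. If $u=E_\beta*w$, then $u+\beta u'=w$. Define the flux of this step to be $\operatorname{sgn}\beta$ where $uw<0$ and $0$ where $uw>0$. It satisfies (b) and, by Lemma 1, the non-strict form of (a).

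Write $\gamma/2=\sum\gamma_j$ with $\gamma_j>0$. Pass from $f$ to $K*f$ by convolving successively with
$$G_{\gamma_1,-\beta_1},\quad E_{\beta_1},\quad G_{\gamma_2,-\beta_2},\quad E_{\beta_2},\quad\dots,$$
and finally with $G_{\gamma/2,h}$. Let $\Phi$ be the sum of the fluxes of these steps. If the product in (4) is finite, the proof is complete.

Otherwise let $f_*$ be the function reached before the final convolution. After the first step, all functions have Lipschitz constant at most $C\sup|f|$. The second moments of the kernels still to be applied on the way to $f_*$ tend to zero. So the functions at late steps, including the intermediate heat flows, converge uniformly to $f_*$, at a rate depending only on $\sup|f|$.

At a point where $f_*\ne0$, all late fluxes therefore vanish, both for $f$ and for functions near $f$. Thus the sum is finite and satisfies (b). Property (a) follows from the lower semicontinuity of $S$, and its strict form comes from the final Gaussian step. ∎

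The difference of two solutions of (5), and the derivative of one, satisfy a linear system
$$\eta_i'=a_i\eta_i+b_i\eta_{i+1},\quad1\le i\le n,\qquad\eta_{n+1}=K*f,\qquad f=b_0\eta_1.\tag{6}$$
The coefficients are continuous, and each $b_i$ has a fixed strict sign. We always assume that $f$ obeys the growth bound above. If $\eta\not\equiv0$, then $K*f$ has isolated zeros. By Lemma 1 so does every $\eta_i$, and $f$ is admissible.

Put $\rho_i=1$ where $b_i\eta_i\eta_{i+1}<0$ and $\rho_i=0$ where this product is positive. Define
$$V(\eta;t)=\Phi(f,t)+\rho_1(t)+\dots+\rho_n(t).$$
The times at which all terms are defined are again called regular. For a difference of solutions we write $V(x,y;t)$. We call $\eta$, or the pair $(x,y)$, *steady* if $V$ does not depend on $t$.

**Lemma 3.** *Let $\eta\not\equiv0$ solve (6).*

*(a) $V(\eta;t)$ is non-increasing in $t$. It drops strictly across every degenerate zero of any $\eta_i$.*

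*(b) At a regular time, $V$ is locally constant with respect to $(\eta,f)$.*

*(c) Suppose that non-zero multiples of translates $(\eta,f)(t_m+\cdot)$ converge to a solution $\xi\not\equiv0$ of a system (6), where $t_m\to+\infty$. Then $\xi$ is steady and $V(\xi;\cdot)\equiv V(\eta;+\infty)$. The same holds at $-\infty$.*

*Proof.* Add the inequalities of Lemmas 1 and 2. Since $S(f;I)=S(\eta_1;I)$, the sign change counts cancel, and
$$V(\eta;t_1)+2\sum_{i\le n}N(\eta_i;I)\le V(\eta;t_0).$$
This inequality is strict if $K*f$ has a degenerate zero in $I$.

Consider a degenerate zero of $\eta_i$ with $i\le n$. If $\eta_i$ does not change sign there, it is counted by $N$. If it does, then $\eta_{i+1}$ vanishes there without changing sign. That zero is counted by $N$ or is a degenerate zero of $K*f$. This proves (a).

Part (b) follows from Lemma 2(b). For (c), let $t$ be regular for $\xi$. By (b), $V(\xi;t)=V(\eta;t_m+t)$ for large $m$, and the right side tends to $V(\eta;+\infty)$. ∎

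## 3. The shape of limit sets

Let $x$ be as in Theorem 2, and put $\Omega=\omega(x)$. This set is compact and invariant under translations, and it consists of bounded solutions. By (5), first components converge locally in $C^2$. The *curve* of a solution $y$ is $t\mapsto(y(t),y'(t))$.

**Lemma 4.** *Let $y\in\Omega$ be non-constant. Then its critical points are non-degenerate. If its curve takes the same value at $t$ and $t+s$, then $y^s=y$.*

*Proof.* By Lemma 3(c) applied to $x'$, the solution $y'$ is steady. By the same lemma applied to $x^s-x$, the difference $y^s-y$ is zero or steady. Steady solutions have no degenerate zeros. ∎

Between consecutive critical values $e_k$ and $e_{k+1}$, the curve of $y$ is a graph over the interval with these endpoints. We call it an *arc*. Arcs lie alternately in the upper and lower half-planes. By the intermediate value theorem, two disjoint arcs in the same half-plane have disjoint or strictly nested bases. This has two consequences.

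**(A)** Put $d_k=|e_{k+1}-e_k|$. On a curve without self-intersections, $d_{k+1}\ne d_k$. Moreover, $d_{k+1}<d_k$ implies $d_{k+2}<d_{k+1}$, because arc $k+2$ then starts inside the base of arc $k$. So the maxima and the minima form eventually monotone sequences, in both directions of time. The same reasoning shows that a periodic $y\in\Omega$ cannot have four or more critical points per minimal period.

**(B)** A *turn about $\ell$* is a piece of curve going from a maximum above $\ell$, through a minimum below $\ell$, to the next maximum above $\ell$. Suppose two such turns have disjoint lower arcs and disjoint upper arcs. Then their final maxima are in the same order as their initial maxima. In particular, maxima are strictly monotone along successive turns of a curve without self-intersections.

**Lemma 5.** *Suppose $\Omega$ contains no non-constant periodic solution, and let $y\in\Omega$. At each end of the real line, one of the following holds.*

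- *$y$ has a limit.*
- *$\Omega$ contains $w,\hat w$ with $w(0)\ne\hat w(0)$, each of which is constant or has at most two critical points.*

*In particular, $\Omega$ contains an equilibrium.*

*Proof.* Suppose $y$ has no limit. By (A), its maxima and minima tend to numbers $M>m$. Let $w$ and $\hat w$ be limits of translates of $y$ centred at maxima and at minima, respectively.

If $w$ is non-constant, its critical points are non-degenerate, and so are limits of critical points of $y$. All maxima of $w$ therefore equal $M$, and all its minima equal $m$. Two critical points of the same type would make $w$ periodic, by Lemma 4. The same holds for $\hat w$.

In either case some element of $\Omega$ has a limit. That limit is an equilibrium in $\Omega$. ∎

**Lemma 6.** *If $\Omega$ contains a non-constant periodic solution $q$, then $\Omega$ is the orbit of $q$.*

*Proof.* Suppose not, and let $P$ be the minimal period of $q$.

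*Step I: the curve of $q$ is a barrier.* Take $y_0\in\Omega$ outside the orbit of $q$. For every $s$, some pair $(y_0,q^{s'})$ is a limit of translates of $(x,q^s)$. Conversely, every pair $(y,q^{s'})$ with $y\in\Omega$ is such a limit for some $s$.

By Lemma 3(c), all pairs $(y_0,q^{s'})$ are steady. By Lemma 3(b), their value $k$ of $V$ does not depend on $s'$. Hence $V(x,q^s;+\infty)=k$ for all $s$, and
$$V(y,q^s;\cdot)\equiv k\qquad\text{for all }y\in\Omega\text{ and all } s\text{ with }y\ne q^s.\tag{7}$$

For each $s$, the value $k$ is attained by $V(x,q^s;\cdot)$ at a regular time, and this persists for nearby $s$. Since $s$ ranges over a circle, there is $T$ such that $V(x,q^s;t)=k$ for all $s$ and all regular $t>T$. Therefore, after time $T$, the curve of $x$ stays on one side of the closed curve of $q$.

*Step II: orbits leaving and approaching $q$.* Normalise $q$ so that $q(0)=M=\max q$, and fix $\ell\in(\min q,M)$. The *deviation* of a maximum is its distance from $M$. By Step I, all late maxima of $x$ that exceed $\ell$ lie on the same side of $M$.

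By (7), $q$ is the only $y\in\Omega$ with $(y(0),y'(0))=(M,0)$. Hence, if an element of $\Omega$ or a late translate of $x$ has a critical value close to $M$, it is $C^2$-close to a translate of $q$ for several periods around that point. Choose $\delta>0$ so small that every such maximum with deviation at most $\delta$ is preceded and followed by two turns about $\ell$.

The solution $x$ has arbitrarily late maxima of arbitrarily small deviation. Since $\Omega$ is not the orbit of $q$, the deviations do not tend to zero. After decreasing $\delta$, we thus find arbitrarily late turns of $x$ whose initial and final deviations satisfy $D_0\le\delta<D_1$. We also find arbitrarily late turns with $D_0>\delta\ge D_1$. Passing to limits gives $y,\hat y\in\Omega$ with turns satisfying
$$D_0\le\delta\le D_1,\qquad\hat D_0\ge\delta\ge\hat D_1 .$$

No periodic solution in $\Omega$ has its maximum at a deviation in $(0,\delta]$ on the relevant side of $M$. Indeed, Step I would apply to that solution, whereas late maxima of $x$ lie on both sides of its maximum. So $y$ and $\hat y$ are not periodic, $D_0<D_1$ and $\hat D_0>\hat D_1$.

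By (B), the deviations of the earlier maxima of $y$ decrease as we go backwards. A limit of the translates centred at these maxima has two equal consecutive maxima. It is therefore periodic, and so equals $q$. Thus $q$ is a limit of translates of $y$ at $-\infty$. In the same way, $q$ is a limit of translates of $\hat y$ at $+\infty$.

By (B) again, the two turns must meet. After translating $y$ and $\hat y$, the difference $y-\hat y$ has a degenerate zero at $0$. It is not identically zero, because near $0$ the deviations increase along $y$ and decrease along $\hat y$.

*Step III: a contradiction.* By Lemma 3(a) and (b), $V(y,\hat y^s;\cdot)$ is non-constant for all small $|s|$.

At $-\infty$, the pair $(y,\hat y^s)$ has a limit $(q,w^s)$, where $w\in\Omega$ does not depend on $s$. At $+\infty$ it has a limit $(\hat w,q^{s})$, where $\hat w\in\Omega$ does not depend on $s$. For $s$ outside a discrete set, both limit pairs consist of distinct solutions. For such $s$, Lemma 3(c) and (7) give $V(y,\hat y^s;\pm\infty)=k$, a contradiction. ∎

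Theorem 2 follows from Lemmas 4–6 and (A).

## 4. Convergence of semi-wavefronts

As in [11], we pass to logarithms. With $x=\ln\phi$, equation (2) becomes
$$x'=p,\qquad p'=cp-p^2-1+K*e^x.\tag{8}$$
This is a system (5) with $n=2$, and its only equilibrium is $0$. The function $p$ is bounded, since otherwise the Riccati equation would blow up in finite positive or negative time. So Theorem 2 applies to $x$.

**Lemma 7.** *No solution $y\not\equiv0$ of (8) with $y(\pm\infty)=0$ has only finitely many sign changes.*

*Proof.* Suppose $y$ has $k$ sign changes. Then $y'$ has at least $k+1$. The function $H=e^{y-ct}y'$ tends to $0$ at $+\infty$, so $H'$ also has at least $k+1$ sign changes. But
$$H'=e^{y-ct}\,K*(e^y-1).$$
Convolution with a Pólya frequency density does not increase the number of sign changes of a bounded continuous function [15]. Hence $H'$ has at most $k$ sign changes, a contradiction. ∎

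*Proof of Theorem 1.* Suppose that $\Omega$ contains a non-constant periodic solution $\ln\psi$. Then Theorem 2 gives the second alternative. We have $K*\psi\le1$ at a maximum of $\psi$ and $K*\psi\ge1$ at a minimum, so $\min\psi<1<\max\psi$.

Now suppose that $\Omega$ contains no such solution, and let $y\in\Omega$ be non-constant. In the second case of Lemma 5, one of $w,\hat w$ would be non-constant. It would tend to $0$ at both ends and have finitely many sign changes, contrary to Lemma 7. Therefore $y(\pm\infty)=0$.

The pair $(y,0)$ is steady by Lemma 3(c), so the zeros of $y$ are simple. By Lemma 7 there are infinitely many of them. Take two consecutive zeros at which $y'>0$. The curve of $y$ between them, together with a segment of the half-line $\{x=0,\ p>0\}$, forms a Jordan curve that avoids the origin.

The curve of $y$ has no self-intersections, and it can cross this segment only from left to right. So its past and its future lie in different components of the complement. Both tend to the origin, which is impossible. Hence $\Omega=\{0\}$ and $\phi(+\infty)=1$. ∎

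## 5. Uniqueness and shape of semi-wavefronts with Gaussian averaging

In this section $K=G_{\gamma,h}$, $h\ge0$ and $c\ge2$. Let $0<\lambda\le\mu$ be the roots of $z^2-cz+1=0$. The difference $\eta=x-\tilde x$ of two solutions of (8) satisfies
$$\eta''=a\eta'+K*f,\qquad a=c-x'-\tilde x',\qquad f=e^x-e^{\tilde x}.$$
Here $V=\Phi+\rho_1+\rho_2$, where $\rho_1=1$ means $\eta\eta'<0$ and $\rho_2=1$ means $\eta'\,K*f<0$. Since $(-1)^\Phi$ is the sign of $f\cdot K*f$, the number $V$ is even. We shall show that $V\le2$ at the leading edge and $V\ge2$ behind it.

**Lemma 8.** *(a) Every bounded positive solution $\phi=e^x$ of (2) satisfies $x'<\lambda$. In particular, $a>0$.*

*(b) A semi-wavefront satisfies $x'(-\infty)=\lambda$ and $\phi(t)\sim A|t|^je^{\lambda t}$ as $t\to-\infty$. Here $A>0$, $j=0$ for $c>2$, and $j=1$ for $c=2$.*

*(c) If $f$ is bounded and $\eta$ has no zeros in $(-\infty,T]$, then $\Phi(f,t)\le0$ for regular $t<T$. In particular, $V\le2$ everywhere.*

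*Proof.* (a) (Compare [9].) We have $p'>-(p-\lambda)(p-\mu)$. Once $p\ge\lambda$, this inequality persists and $\phi$ is unbounded.

(b) Any limit of translates of $p$ at $-\infty$ is a bounded solution of $p'=-(p-\lambda)(p-\mu)$ with $p\le\lambda$. It therefore equals $\lambda$. Thus $K*\phi$ decays exponentially at $-\infty$, and $\phi$ is asymptotic to a non-zero solution of $u''-cu'+u=0$. For $c>2$ this proves the claim. For $c=2$, the function $\phi e^{-t}$ is convex and strictly decreasing, hence unbounded at $-\infty$.

(c) Let $f>0$ on $(-\infty,T]$, and put $f_\varepsilon(r)=f(r)+\varepsilon\min\{1,(T-r)_+\}$. If $t_0$ is sufficiently negative, the heat flow of $f_\varepsilon$ is positive on $[0,1]\times\{t_0\}$. Then $\Phi(f_\varepsilon,t_0)=0$, and Lemma 2(a) gives $\Phi(f_\varepsilon,t)\le0$. Now let $\varepsilon\to0$. ∎

For steady periodic, quasi-periodic or exponential oscillations, $V$ has a simple meaning. Equality then holds in Lemmas 1 and 2. So the heat flow of $f$ has no degenerate zeros, the zeros of $K*f$ and $\eta'$ interlace, and the zeros of $\eta'$ and $\eta$ interlace.

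We can therefore *follow a zero around the loop* in three steps:

1. from a zero of $f$, along a nodal line, to a zero of $K*f$;
2. from there to the next zero of $\eta'$;
3. from there to the next zero of $\eta$.

Each step is an order-preserving bijection and preserves the direction of crossing. The net numbers of zeros carried rightwards across $t$ in these steps are $\Phi$, $\rho_2$ and $\rho_1$. Hence *each zero ends $V$ places to the right of its starting point*.

**Lemma 9.** *If $q\ne\tilde q$ are periodic solutions of (8), where the constant $0$ is allowed, then $V(q,\tilde q;\cdot)\ge2$.*

*Proof.* Every such pair is a limit of its own translates, and so is steady. The same is true of $q'$ when $q$ is non-constant. By Theorem 1, such a $q$ has two critical points per minimal period $P$, and its curve surrounds the origin.

*Step I: translates of one solution.* By Lemma 3(b), $V(q,q^s)$ does not depend on $s\in(0,P)$ and equals $V(q')$. Take $\eta=q^{P/2}-q$. Both $\eta$ and $f$ change sign under a shift by $P/2$.

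Exactly one superlevel interval of $q$ in a period has length $P/2$. So $\eta$ has exactly two zeros per period, and we may assume $\eta>0$ on $(-P/4,P/4)$. The heat flow $v$ of $f$ satisfies
$$v(\sigma,h\sigma)=\int_{-P/4}^{P/4}f(r)\sum_{j\in\mathbb Z}(-1)^jG_{\gamma\sigma,0}(r+jP/2)\,dr>0,$$
because the sum is a Dirichlet heat kernel of this interval. Nodal lines that start to the right of $0$ therefore stay to the right of the line $r=h\sigma$. Since $h\geq 0$, we get $\Phi(f,t)\ge0$ at every sufficiently small regular $t>0$.

Suppose $V\le0$. Then $\rho_1(t)=\rho_2(t)=0$, so $\eta$, $\eta'$ and $K*f$ are positive at $t$. Let $r$ be the last minimum point of $\eta$ before $t$. Then $t-r<P/2$ and $\eta(r)=-\max\eta$.

By interlacing, $\eta'$ and $K*f$ are positive on $(r,t]$. Since $a>0$, the function $\eta$ is convex there. Its zero $-P/4$ lies in the left half of $[r,t]$. Consequently $\eta(t)>|\eta(r)|=\max\eta$, which is absurd. Thus $V(q')\ge2$.

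*Step II: different orbits.* Consider the stages of the loop: the heat flow of $e^q$ for $0\le\sigma\le1$, then $q'$, then $q$. Consider the same stages for $\tilde q$. All pairs $(q,\tilde q^s)$ are steady. So at each stage the two planar curves are disjoint.

We may assume that the curve of $q$ surrounds that of $\tilde q$. This persists along the heat flow, by continuity. It also holds at the stage $q'$, since both curves surround (or equal) the origin and $\max q'>\max\tilde q'$. Because $q'$ is steady, the outer function has two critical points per period at every stage.

At each stage, the difference thus has exactly one zero in each interval of monotonicity of the outer function. It crosses upwards in the intervals of increase. Label each such interval by its left endpoint, which is an upward zero of the corresponding stage of $q'$. We claim that following zeros around the loop respects these labels.

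Along the heat flow this follows from continuity. In either of the other two steps, let $A$ be an interval of increase of the outer input. Let $B$ be the interval of increase of the outer output whose left endpoint comes next after that of $A$. By interlacing for $q'$, the interval $A$ lies between the two maxima of the output that enclose $B$.

At the upward zero of the input difference in $A$, the output difference is negative, again by interlacing. Its next zero is therefore the one in $B$. This proves the claim, and so $V(q,\tilde q)=V(q')\ge2$. ∎

To treat waves that converge to $1$, put
$$\Lambda(z)=\log z+\log(z+c)-\gamma z^2-hz,\qquad\operatorname{Re}z\ge0,\quad z\neq 0,$$
with principal logarithms. The number $-z$ is a root of (3) exactly when $e^{\Lambda(z)}=1$. Call a function *small* if it is $O(e^{-\nu t})$ as $t\to+\infty$ for every $\nu$.

**Lemma 10.** *If $\phi$ is a wavefront, then $U=\phi-1$ is not small.*

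*Proof.* Put $W=K*U$, so that $U''-cU'=W+UW$. Suppose $U$ is small. Then the transform $u\mapsto\int e^{zt}u\,dt$ can be applied for $\operatorname{Re}z>0$. It shows that the transform of $UW$ is $e^{\Lambda(z)}-1$ times that of $W$.

By Lemma 12(b) in the Appendix and Plancherel's theorem, there are $\nu_j\to+\infty$ with
$$\int_{\mathbb R}e^{2\nu_jt}W^2\,dt\le9\int_{\mathbb R}e^{2\nu_jt}U^2W^2\,dt .$$
Choose $T$ such that $|U|\le1/6$ on $[T,+\infty)$. Then $\int_T^\infty e^{2\nu_j(t-T)}W^2dt$ is bounded in $j$. So the entire function $W$ vanishes on $[T,+\infty)$, and $U\equiv0$. This is a contradiction. ∎

**Lemma 11.** *Let $e^x$ and $e^{\tilde x}$ be wavefronts such that $\eta=x-\tilde x$ is not small. Then there is $z$ with $\operatorname{Re}z\ge0$, $\operatorname{Im}z\ge0$ and $e^{\Lambda(z)}=1$ such that*
$$V(\eta;+\infty)=2-\pi^{-1}\operatorname{Im}\Lambda(z)\ge2 .$$
*If $\eta$ eventually has one sign, then $z$ is real.*

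*Proof.* By Lemma 8(b), $\eta$ is bounded. For some $\nu>0$, the function $e^{\nu t}\sup_{r\ge t}|\eta(r)|$ is unbounded. Choose $t_m\to+\infty$ at which it exceeds or equals all its earlier values. Moving $t_m$ to the right if necessary, we can also assume that the supremum equals $|\eta(t_m)|$. Then
$$|\eta(t_m+t)|\le\max\{1,e^{-\nu t}\}\,|\eta(t_m)|\qquad\text{for all }t.$$

A subsequence of $\eta(t_m+\cdot)/\eta(t_m)$ converges to a solution $\xi$ of $\xi''-c\xi'=K*\xi$. It satisfies $\xi(0)=1$ and $|\xi(t)|\le\max\{1,e^{-\nu t}\}$. Each vertical strip contains finitely many roots of (3). The usual Laplace transform argument, applied to the two halves of $\xi$, therefore shows that $\xi$ is a finite sum of exponential polynomials.

Each vertical line contains at most one conjugate pair of roots. Indeed, as $|\operatorname{Im}z|$ grows, the modulus of the left side of (3) increases and that of the right side decreases. So normalised translates of $\xi$ converge at $+\infty$ to a mode $e^{-\alpha t}\cos(\omega t+\theta)\not\equiv 0$, where $z=\alpha+i\omega$ and $\alpha,\omega\ge0$. If $\eta$ eventually has one sign, then $\omega=0$. By Lemma 3(c), used twice, $V(\eta;+\infty)$ equals the value of $V$ for this mode.

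If $\omega=0$, then $\alpha>0$, $\Phi=0$ and $\rho_1=\rho_2=1$, so $V=2$. If $\omega>0$, the zeros are spaced $\pi/\omega$ apart. The three steps of the loop move them by
$$h+2\gamma\alpha,\qquad\frac{\pi-\arg(z+c)}{\omega},\qquad\frac{\pi-\arg z}{\omega}.$$
Hence $\pi V=2\pi-\operatorname{Im}\Lambda(z)>\pi$, and $V\ge2$. ∎

*Proof of Theorem 3.* Existence is Theorem 1 of [9]. Let $e^x$ and $e^{\tilde x}$ be semi-wavefronts, possibly equal. We first show that
$$V(x,\tilde x^s;\cdot)\equiv2\qquad\text{whenever }x\ne\tilde x^s.\tag{9}$$
By Lemma 3(b), it suffices to prove this for $s$ outside a discrete set.

For all but one $s$, the difference $x-\tilde x^s$ has a non-zero limit at $-\infty$, by Lemma 8(b). Then $V\le2$ by Lemma 8(c).

For the lower bound, suppose first that one of the waves does not converge to $1$. By Theorem 1, for $s$ outside a discrete set, the pair has a limit at $+\infty$ made of two distinct periodic solutions. Lemmas 3(c) and 9 give $V\ge2$.

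Suppose next that both waves converge to $1$. If $x-\tilde x^s$ were small for two values of $s$, then a difference of two translates of $\tilde x$ would be small. Summing a telescoping series, $\tilde x$ itself would be small, contrary to Lemma 10. So Lemma 11 applies for all but at most one $s$. This proves (9).

*Uniqueness.* Suppose $\tilde x$ is not a translate of $x$. By Lemma 8(b), we can translate it so that $\eta=x-\tilde x\to0$ at $-\infty$. By (9), the curves of $x$ and $\tilde x$ are disjoint.

Let $T(\ell)$ and $\tilde T(\ell)$ be the inverse functions of $x$ and $\tilde x$ near $-\infty$. Disjointness means that $T'\ne\tilde T'$ everywhere. Since $T-\tilde T\to0$ as $\ell\to-\infty$, it follows that $T\ne\tilde T$. So $\eta$ has no zeros near $-\infty$.

As $\eta(-\infty)=0$, there are arbitrarily negative regular times with $\eta\eta'>0$. At such a time $\rho_1=0$, and $\Phi\le0$ by Lemma 8(c). Thus $V\le1$, contradicting (9).

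*Shape.* Statement 1 follows from uniqueness and the criterion of [6].

Now suppose (3) has no negative root. If $x$ were eventually monotone, it would tend to $0$. Lemma 11, applied to $x^s-x$, would then produce a negative root. So $x$ has infinitely many critical points.

Take $\tilde x=x$ in (9). This shows that the curve of $x$ has no self-intersections. Letting $s\to0$ in $(x^s-x)/s$ shows that $x'$ is steady, so the critical points are non-degenerate.

The initial part of the curve is a graph over $(-\infty,e_0]$, where $e_0$ is the first maximum. The next upper arc starts below this graph, so $e_2<e_0$. By (A), the intervals between consecutive critical values are strictly nested. By Theorem 1, their intersection contains $0$. This proves statement 2.

Finally, suppose $\phi(+\infty)=1$. By (9) and Lemma 11 there is $z$ with $\operatorname{Re}z\ge0$ and $\Lambda(z)=0$. By Lemma 12(a), this is impossible when $h>h^\star$. Statement 3 now follows from Theorem 1. ∎

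## 6. Appendix: the characteristic function

**Lemma 12.** *(a) If $h>h^\star$, then $\Lambda$ has no zeros with $\operatorname{Re}z\ge0$.*

*(b) There are $\nu_j\to+\infty$ such that $|e^{\Lambda(z)}-1|\ge1/3$ on the lines $\operatorname{Re}z=\nu_j$.*

*Proof.* For $z=\alpha+i\omega$,
$$\operatorname{Re}\Lambda=\ln|z(z+c)|+\gamma(\omega^2-\alpha^2)-h\alpha,\qquad\operatorname{Im}\Lambda=\arg z+\arg(z+c)-\omega(h+2\gamma\alpha).$$

(a) At a zero, the second formula gives $|\omega|\le\pi/h$. The first formula then bounds $\alpha$ and keeps $z$ away from $0$, uniformly for $h\ge h^\star$. It also excludes all zeros when $h$ is large.

A zero on the imaginary axis requires $|\omega|=\omega_0$ and $h=h^\star$. By Rouché's theorem, the number of zeros in the right half-plane is therefore constant for $h>h^\star$. Hence it is zero.

(b) On the line $\operatorname{Re}z=\nu$, the function $\operatorname{Re}\Lambda$ increases with $|\omega|$. For large $\nu$, the set $I_\nu=\{\omega>0:|\operatorname{Re}\Lambda|\le1/2\}$ is an interval. On it, $\omega/\nu=1+o(1)$ and $\partial_\omega\Lambda=2\gamma\nu(1-i+o(1))$.

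Thus on $I_\nu$ the function $\operatorname{Im}\Lambda$ differs by at most $1$ from its value at the point where $\operatorname{Re}\Lambda=0$. That value depends continuously on $\nu$ and tends to $-\infty$. Choose $\nu_j\to+\infty$ for which it is an odd multiple of $\pi$. Then $\operatorname{Re}e^\Lambda<0$ on $\pm I_{\nu_j}$. On the rest of the line, $|e^\Lambda-1|\ge1-e^{-1/2}>1/3$. ∎

## References

1. M. Alfaro, J. Coville, Rapid traveling waves in the nonlocal Fisher equation connect two unstable states, *Appl. Math. Lett.* 25 (2012).
2. S. Angenent, The zero set of a solution of a parabolic equation, *J. Reine Angew. Math.* 390 (1988).
3. H. Berestycki, G. Nadin, B. Perthame, L. Ryzhik, The non-local Fisher-KPP equation: travelling waves and steady states, *Nonlinearity* 22 (2009).
4. N. F. Britton, Spatial structures and periodic travelling waves in an integro-differential reaction-diffusion population model, *SIAM J. Appl. Math.* 50 (1990).
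5. A. Ducrot, G. Nadin, Asymptotic behaviour of travelling waves for the delayed Fisher-KPP equation, *J. Differential Equations* 256 (2014).
6. J. Fang, X.-Q. Zhao, Monotone wavefronts of the nonlocal Fisher-KPP equation, *Nonlinearity* 24 (2011).
7. B. Fiedler, J. Mallet-Paret, A Poincaré–Bendixson theorem for scalar reaction diffusion equations, *Arch. Rational Mech. Anal.* 107 (1989).
8. S. A. Gourley, N. F. Britton, A predator-prey reaction-diffusion system with nonlocal effects, *J. Math. Biol.* 34 (1996).
9. K. Hasík, J. Kopfová, P. Nábělková, S. Trofimchuk, Traveling waves in the nonlocal KPP-Fisher equation: different roles of the right and the left interactions, *J. Differential Equations* 260 (2016); arXiv:1504.06902.
10. K. Hasík, J. Kopfová, P. Nábělková, S. Trofimchuk, On the geometric diversity of wavefronts for the scalar Kolmogorov ecological equation, *J. Nonlinear Sci.* 30 (2020); arXiv:1903.10339.
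11. K. Hasík, S. Trofimchuk, Slowly oscillating wavefronts of the KPP-Fisher delayed equation, *Discrete Contin. Dyn. Syst.* 34 (2014); arXiv:1206.0484.
12. J. Mallet-Paret, G. R. Sell, Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions; and The Poincaré–Bendixson theorem for monotone cyclic feedback systems with delay, *J. Differential Equations* 125 (1996).
13. J. Mallet-Paret, H. L. Smith, The Poincaré–Bendixson theorem for monotone cyclic feedback systems, *J. Dynam. Differential Equations* 2 (1990).
14. H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 29 (1982).
15. I. J. Schoenberg, On Pólya frequency functions I, *J. Analyse Math.* 1 (1951); II, *Acta Sci. Math. (Szeged)* 12 (1950).
16. S. Slijepčević, Entropy of scalar reaction-diffusion equations, *Math. Bohem.* 139 (2014).
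17. A. Solar, S. Trofimchuk, A simple approach to the wave uniqueness problem, *J. Differential Equations* 266 (2019).
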